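\documentclass[11pt,letterpaper]{amsart}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{{\bar\partial}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\cdga}{\operatorname{cdga}}

\title[Strong formality without equivariant cohomology]{Strong formality of toric and homogeneous K\"ahler manifolds without equivariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

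\begin{document}

\begin{abstract}
Placini, Stelzig and Zoller showed that complete smooth toric varieties and compact homogeneous K\"ahler manifolds are strongly formal over $\Q$. We deduce both results from one short argument. It maps a Koszul complex directly to the forms on the manifold and needs no Borel construction, Cartan model or minimal model.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Deligne, Griffiths, Morgan and Sullivan \cite{DGMS}, the $\del\delbar$-Lemma forces the de Rham algebra of a compact complex manifold to be formal. Strong formality \cite{MS}, \cite{Ste} asks for more: the maps connecting the forms to their cohomology must respect bigrading and conjugation, and be isomorphisms in Bott-Chern and Aeppli cohomology. This can fail even for projective manifolds \cite{PSZ24}. It holds, for example, for Hermitian symmetric spaces \cite{MS} and, by a recent preprint, for compact hyperk\"ahler manifolds \cite{Con}.

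Placini, Stelzig and Zoller \cite{PSZ25} introduced a refinement, strong formality over $\Q$, in which these maps also have to be compatible with the rational homotopy type. Their main results are the following.

\begin{thmintro}\label{thm toric}
Every complete smooth toric variety over $\C$, projective or not, is strongly formal over $\Q$.
\end{thmintro}

\begin{thmintro}\label{thm homogeneous}
Every compact homogeneous K\"ahler manifold is strongly formal over $\Q$.
\end{thmintro}

Their proof of Theorem \ref{thm toric} passes through the Borel construction, as does the proof of rational formality by Panov and Ray \cite{PR}. It establishes the $\del\delbar$-Lemma for the Cartan model, constructs equivariant Chern forms with small supports, deduces that the Cartan model is strongly formal, and descends to the variety. The construction is then repeated with polynomial forms on the Borel construction, and the two results are compared. Theorem \ref{thm homogeneous} has a separate proof.

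We show that the equivariant part of this argument can be left out entirely. The Stanley--Reisner ring maps to the forms on the variety itself, and adjoining one $\del\delbar$-potential for each linear relation already gives a model. A single homotopy then supplies both the rational model and its compatibility with the bigraded one. The degrees of the relations play no role, so the same argument covers flag manifolds. It proves the following criterion.

\begin{thmintro}\label{thm criterion}
Let $X$ be a compact connected complex manifold satisfying the $\del\delbar$-Lemma. For $k=1,\dots,m$, let $\omega_k$ be a closed real $(p_k,p_k)$-form, $p_k\geq 1$, with rational cohomology class. Assume that $\omega_k$ vanishes on a possibly empty open set $V_k$ with $H^{2p_k-1}(V_k;\R)=0$, and put
\[
S=\Q[x_1,\dots,x_m]\Big/\Big(\prod_{k\in I}x_k \;:\; \bigcup_{k\in I}V_k=X\Big),\qquad |x_k|=2p_k~.
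\]
If $x_k\mapsto[\omega_k]$ induces an isomorphism $S/(r_1,\dots,r_n)\cong H^*(X;\Q)$ for a regular sequence of homogeneous elements $r_j\in S$, then $X$ is strongly formal over $\Q$.
\end{thmintro}

For a toric variety, $V_k$ is the complement of a tube around the $k$-th invariant divisor. For a flag manifold, all $V_k$ are empty.

Several ingredients have been used before. Biswas, Mu\~noz and Murillo \cite[Prop.~3.1]{BMM} treat ordinary formality of toric varieties non-equivariantly, starting from Thom forms of the divisors and primitives of the linear relations. Section \ref{sec: strong} can be read as a bigraded version of that idea. From \cite{PSZ25} we take the bigraded Koszul algebra, the use of metrics that are flat away from a divisor, and the use of small simplices and homotopies with controlled support. The formality of spaces with complete intersection cohomology is classical \cite{Body}, and Magalh\~aes \cite{Mag} proves the related property of mixed Hodge formality for homogeneous K\"ahler manifolds. No result of \cite{PSZ25} is assumed below. That paper also gives an algebraic example separating strong formality from its version over $\Q$, which we do not revisit.

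\section{Formality on complex manifolds}

\subsection{Cdga's and simplicial forms}\label{sec: cdga}

Let $\Ho(\cdga_\R)$ be the category of real commutative differential graded algebras (cdga's) with quasi-isomorphisms inverted. For a cdga $B$, write $B[t,dt]=B\otimes\Lambda(t,dt)$, and let $\beta|_0$, $\beta|_1$ be the values of $\beta\in B[t,dt]$ at $t=0,1$. Both evaluations are left inverse to the quasi-isomorphism $B\to B[t,dt]$. They are therefore quasi-isomorphisms, and $h|_0=h|_1$ in $\Ho(\cdga_\R)$ for every map of real cdga's $h\colon K\to B[t,dt]$.

For a simplicial set $\Sigma$, let $A_{PL}(\Sigma)\subseteq A_{DR}(\Sigma)$ be the cdga's of compatible families of rational polynomial forms, resp.\ smooth real forms, on the simplices of $\Sigma$. For a space $M$, the cdga $A_{PL}(M)$ is formed with all singular simplices. We use three standard facts \cite[\S\S10--11]{FHT}.
\begin{enumerate}
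\item[(F1)] $A_{PL}(\Sigma)$ and $A_{DR}(\Sigma)$ compute $H^*(\Sigma;\Q)$ and $H^*(\Sigma;\R)$, naturally in $\Sigma$ and compatibly with the change of coefficients.
\item[(F2)] In both algebras, every form on a simplicial subset extends to $\Sigma$.
\item[(F3)] Given an open cover of a manifold $M$, let $\Sigma$ consist of the smooth singular simplices that lie in a member of the cover. Then $\Sigma$ computes the cohomology of $M$, and pulling back real forms to simplices gives a quasi-isomorphism $A(M;\R)\to A_{DR}(\Sigma)$.
\end{enumerate}
Here (F3) reduces to the case of the trivial cover by barycentric subdivision. For compact $M$, the de Rham comparison isomorphism $\varphi_M$ in $\Ho(\cdga_\R)$ is given by
\begin{equation}\label{eqn: comparison}
A_{PL}(M)\otimes\R\longrightarrow A_{PL}(\Sigma)\otimes\R\longrightarrow A_{DR}(\Sigma)\longleftarrow A(M;\R)~.
\end{equation}
It does not depend on the cover, since the zigzag for the trivial cover restricts to that for any other.

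\subsection{Cbba's and strong formality}

An $\R$-cbba is a bigraded, graded-commutative $\C$-algebra $A$ with anticommuting differentials $\del,\delbar$ of bidegrees $(1,0)$, $(0,1)$, both derivations, and an antilinear multiplicative involution that exchanges $A^{p,q}$ with $A^{q,p}$ and $\del$ with $\delbar$. Maps preserve all of this structure. The fixed points of the involution form a real cdga $A^\sigma$ with differential $d=\del+\delbar$. The complex-valued forms on a complex manifold $X$ are an $\R$-cbba $A(X)$ with $A(X)^\sigma=A(X;\R)$. We put $d^c=\frac i2(\delbar-\del)$, so that $d^c$ and $dd^c=i\del\delbar$ are real operators.

A map is a \emph{pluripotential quasi-isomorphism} if it is an isomorphism on
\[
H_{BC}=\frac{\ker\del\cap\ker\delbar}{\im\del\delbar}\qquad\text{and}\qquad H_A=\frac{\ker\del\delbar}{\im\del+\im\delbar}~.
\]
An $\R$-cbba is \emph{strongly formal} if a chain of such maps connects it to one with zero differentials. It satisfies the \emph{$\del\delbar$-Lemma} if the natural maps $H_{BC}\to H_{dR}\to H_A$ are bijective; see \cite[\S5]{DGMS} for equivalent formulations. Between two $\R$-cbba's with this property, any map inducing an isomorphism on $H_{dR}$ is evidently a pluripotential quasi-isomorphism.

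\subsection{Strong formality over $\Q$}

The following notions are those of \cite[\S2.3]{PSZ25}.

\begin{definition}
A \emph{triple} $(A_\Q,A_\C,\varphi)$ consists of a rational cdga, an $\R$-cbba and an isomorphism $\varphi\colon A_\Q\otimes\R\to A_\C^\sigma$ in $\Ho(\cdga_\R)$. A morphism of triples is a pair of maps $(f_\Q,f_\C)$ that commutes with the isomorphisms $\varphi$ in $\Ho(\cdga_\R)$. It is a quasi-isomorphism if $f_\C$ is a pluripotential one.

A compact complex manifold $X$ satisfying the $\del\delbar$-Lemma is \emph{strongly formal over $\Q$} if quasi-isomorphisms connect the triple $\mathcal A(X)=(A_{PL}(X),A(X),\varphi_X)$ with its cohomology $(H^*(X;\Q),H_{BC}(X),H(\varphi_X))$.
\end{definition}

It is enough to connect $\mathcal A(X)$ to some triple with zero differentials whose $\varphi$ is an actual isomorphism of algebras. Indeed, taking cohomology along the chain identifies that triple with the cohomology of $\mathcal A(X)$. Our chains will come from the next observation.

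\begin{lem}\label{lem: chain}
Let $X$ be a compact complex manifold, $\Sigma$ as in \textup{(F3)}, and $K=(K_\Q,K_\C,\kappa)$ a triple in which $\kappa$ is an actual map of cdga's. Suppose we have a pluripotential quasi-isomorphism $g\colon K_\C\to A(X)$ and a map of rational cdga's $h\colon K_\Q\to A_{DR}(\Sigma)[t,dt]$ such that
\begin{equation}\label{eqn: ends}
h|_0 \text{ takes values in } A_{PL}(\Sigma)\qquad\text{and}\qquad h|_1=g\circ\kappa~.
\end{equation}
Then $K$ and $\mathcal A(X)$ are connected by quasi-isomorphisms.
\end{lem}

\begin{proof}
Let $\varphi_\Sigma$ be given by the last two arrows of \eqref{eqn: comparison}. Restriction to $\Sigma$ and the pair $(h|_0,g)$ define
\[
\mathcal A(X)\longrightarrow (A_{PL}(\Sigma),A(X),\varphi_\Sigma)\longleftarrow K~.
\]
The second arrow is a morphism of triples because the $\R$-linear extensions of $h|_0$ and $h|_1$ agree in $\Ho(\cdga_\R)$.
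\end{proof}

\section{Proof of Theorem \ref{thm criterion}}

We define a triple $K$ from the presentation of the cohomology ring and then construct the maps $g$ and $h$ of Lemma \ref{lem: chain}.

Write $H=S/(r_1,\dots,r_n)=H^*(X;\Q)$ and $|r_j|=2q_j$. Note that $H$ vanishes in odd degrees. We regard $S_\C=S\otimes\C$ and $H_\C=H\otimes\C$ as $\R$-cbba's with zero differentials, placing degree $2p$ in bidegree $(p,p)$.

\subsection{Koszul models}

Adjoin free graded-commutative generators to form
\begin{align*}
K_\Q&=S\otimes\Lambda(y_1,\dots,y_n), & dy_j&=r_j~,\\
K_\C&=S_\C\otimes\Lambda(u_j,\del u_j,\delbar u_j : j=1,\dots,n), & i\del\delbar u_j&=r_j~.
\end{align*}
Here $y_j$ has degree $2q_j-1$, and $u_j$ is real of bidegree $(q_j-1,q_j-1)$. Let $\kappa\colon K_\Q\otimes\R\to K_\C^\sigma$ be the identity on $S$ and send $y_j$ to $d^cu_j$. Sending the new generators to zero defines maps $\pi_\Q\colon K_\Q\to H$ and $\pi_\C\colon K_\C\to H_\C$ with $\pi_\C\circ\kappa=\pi_\Q$.

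\begin{lem}\label{lem: Koszul}
$K_\C$ satisfies the $\del\delbar$-Lemma, $K=(K_\Q,K_\C,\kappa)$ is a triple, and $\pi=(\pi_\Q,\pi_\C)\colon K\to(H,H_\C,\id)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The Koszul complex of a regular sequence resolves the quotient ring \cite[\S17]{Eis}, so $\pi_\Q$ is a quasi-isomorphism. With respect to $\delbar$, the algebra $K_\C$ is the tensor product of the Koszul complex $S_\C\otimes\Lambda(\del u_j)$ with $\Lambda(u_j,\delbar u_j)$, and the latter has cohomology $\C$. Hence $J=\ker\pi_\C$ is $\delbar$-acyclic. By conjugation it is $\del$-acyclic, and since it lies in the first quadrant it is also $d$-acyclic.

A standard diagram chase (cf.\ \cite[Thm.~C]{Ste}) now gives $H_{BC}(J)=H_A(J)=0$. Let $a\in J^{p,q}$ be killed by $\del$ and $\delbar$, and write $a=\del b$. Then $\delbar b\in J^{p-1,q+1}$ is also killed by both. By induction on $p$, starting from $J^{-1,*}=0$, we have $\delbar b=\delbar\del c$. Thus $b-\del c=\delbar e$ for some $e$, and $a=\del\delbar e$. If instead we only know $\del\delbar a=0$, the case just treated gives $\del a=\del\delbar b$, so $a-\delbar b$ is $\del$-exact.

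Any graded linear section $H_\C\to S_\C$ splits $K_\C=H_\C\oplus J$ as a bicomplex. So $K_\C$ satisfies the $\del\delbar$-Lemma and $\pi_\C$ is an isomorphism on $H_{BC}$, $H_A$ and $H_{dR}$. Finally, $\pi_\C\circ\kappa=\pi_\Q$ shows that $\kappa$ is a quasi-isomorphism.
\end{proof}

\subsection{Strong formality}\label{sec: strong}

\begin{prop}\label{prop: g}
There is a pluripotential quasi-isomorphism $g\colon K_\C\to A(X)$ with $g(x_k)=\omega_k$. In particular, $A(X)$ is strongly formal.
\end{prop}

\begin{proof}
If the $V_k$ with $k\in I$ cover $X$, then $\prod_{k\in I}\omega_k=0$. So $x_k\mapsto\omega_k$ defines $g$ on $S_\C$. The real $(q_j,q_j)$-form $g(r_j)$ is exact, hence equal to $i\del\delbar\phi_j$ for a form $\phi_j$ of type $(q_j-1,q_j-1)$, which we may replace by its real part. Extend $g$ by sending $u_j,\del u_j,\delbar u_j$ to $\phi_j,\del\phi_j,\delbar\phi_j$.

By Lemma \ref{lem: Koszul}, $H_{dR}(K_\C)=H_\C$, and $g$ induces on it the given isomorphism $x_k\mapsto[\omega_k]$. Both sides satisfy the $\del\delbar$-Lemma, so $g$ is a pluripotential quasi-isomorphism.
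\end{proof}

\subsection{Strong formality over $\Q$}

For $z\in X$, let $U_z$ be the intersection of those $V_k$ that contain $z$, with $U_z=X$ if there are none. Let $\Sigma$ consist of the smooth simplices that lie in some $U_z$, and let $\Sigma_k\subseteq\Sigma$ consist of those that lie in $V_k$. By (F3), $\Sigma$ and $\Sigma_k$ compute the cohomology of $X$ and $V_k$. By construction,
\begin{equation}\label{eqn: cover}
\bigcup_{k\in I}V_k=X\quad\Longrightarrow\quad\bigcup_{k\in I}\Sigma_k=\Sigma~.
\end{equation}
Put $P=A_{PL}(\Sigma)$ and $B=A_{DR}(\Sigma)$. By (F2), a form in $P$ or $B$ whose restriction to $\Sigma_k$ is exact can be made to vanish on $\Sigma_k$ by subtracting an exact form: extend a primitive and subtract its differential.

\begin{prop}\label{prop: h}
There is a map of cdga's $h\colon K_\Q\to B[t,dt]$ satisfying \eqref{eqn: ends}.
\end{prop}

\begin{proof}
We begin with the $x_k$. Represent the rational class $[\omega_k]$ by a cocycle $a_k\in P$. This class is zero on $V_k$ over $\R$, hence over $\Q$, so we may assume that $a_k$ vanishes on $\Sigma_k$. Write $\omega_k-a_k=db_k$ in $B$. On $\Sigma_k$ the form $b_k$ is closed, hence exact because $H^{2p_k-1}(V_k;\R)=0$. So we may assume that $b_k$ vanishes on $\Sigma_k$ too. Set
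\[
h(x_k)=a_k+d(t\,b_k)~.
\]
This cocycle vanishes on $\Sigma_k$, so by \eqref{eqn: cover} it defines $h$ on all of $S$. Its values at $t=0$ and $t=1$ are $a_k$ and $\omega_k$.

It remains to treat the $y_j$. Since $r_j$ is zero in $H$, we have $h(r_j)|_0=de_j$ for some $e_j\in P$. Evaluation at $0$ is a quasi-isomorphism, so also $h(r_j)=d\eta_j$ for some $\eta_j\in B[t,dt]$. The forms $\eta_j|_0-e_j$ and $\eta_j|_1-d^c\phi_j$ are closed and of odd degree. They are therefore exact, say equal to $dc_j$ and $dc_j'$. Set
\[
h(y_j)=\eta_j-d\big((1-t)\,c_j+t\,c_j'\big)~.
\]
Then $dh(y_j)=h(r_j)$, and the values at $t=0$ and $t=1$ are $e_j\in P$ and $d^c\phi_j=g(\kappa(y_j))$.
\end{proof}

By Lemmas \ref{lem: chain} and \ref{lem: Koszul}, quasi-isomorphisms connect $\mathcal A(X)$ to $K$ and $K$ to $(H,H_\C,\id)$. This proves Theorem \ref{thm criterion}. \qed

\section{Proof of Theorem \ref{thm toric}}

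Let $X$ be a complete smooth toric variety of dimension $n$. Let $v_1,\dots,v_m\in\Z^n$ be the primitive generators of the rays of its fan and $D_1,\dots,D_m$ the corresponding smooth divisors. We check the hypotheses of Theorem \ref{thm criterion}, with all $p_k=1$. Being Moishezon, $X$ satisfies the $\del\delbar$-Lemma \cite[Cor.~5.23]{DGMS}.

\smallskip
\emph{The open sets.} By compactness there are closed tubular neighbourhoods $N_k$ of the $D_k$ so thin that $\bigcap_{k\in I}N_k=\emptyset$ whenever $\bigcap_{k\in I}D_k=\emptyset$. Put $V_k=X\setminus N_k$, which is homotopy equivalent to $X\setminus D_k$. A maximal cone containing $-v_k$ does not contain $v_k$, so its chart $\C^n$ is a Zariski open subset of $X\setminus D_k$. Every loop in $X\setminus D_k$ can be moved into this chart, since the complement has real codimension at least two. Hence $H^1(V_k;\R)=0$.

\smallskip
\emph{The forms.} Let $s_k$ be the section of $\mathcal O(D_k)$ defining $D_k$. Using a partition of unity, choose a Hermitian metric with $|s_k|=1$ on $V_k$. Its Chern form $\omega_k$ is a closed real $(1,1)$-form in the class $[D_k]$. On $V_k$ it equals $-\frac{i}{2\pi}\del\delbar\log|s_k|^2=0$.

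\smallskip
\emph{The presentation.} The $V_k$ with $k\in I$ cover $X$ exactly when $\bigcap_{k\in I}D_k=\emptyset$. So $S$ is the Stanley--Reisner ring of the fan. The Danilov--Jurkiewicz theorem \cite[Thm.~10.8]{Dan} states that $x_k\mapsto[D_k]$ induces an isomorphism
\[
S/(r_1,\dots,r_n)\cong H^*(X;\Q),\qquad r_j=\sum_k v_{k,j}\,x_k~,
\]
where $v_{k,j}$ is the $j$-th coordinate of $v_k$. The fan triangulates an $(n-1)$-sphere, so $S$ is Cohen--Macaulay of Krull dimension $n$ by Reisner's theorem \cite{Rei}. As the quotient is finite-dimensional, the $r_j$ are a homogeneous system of parameters and hence a regular sequence. \qed

\begin{rem}
In \cite[\S3]{PSZ25} the ring $S_\C$ enters as equivariant cohomology, and one has to show that it maps to the Cartan model by a pluripotential quasi-isomorphism. This is what requires the $\del\delbar$-Lemma for that model and equivariant extensions of the Chern forms. Here $S_\C\to A(X)$ only needs to be a map of algebras, and the cohomology is computed on the algebraic side, in Lemma \ref{lem: Koszul}.
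\end{rem}

\section{Proof of Theorem \ref{thm homogeneous}}

By Borel and Remmert \cite{BR}, a compact connected homogeneous K\"ahler manifold is a product $X=T\times F$ of a complex torus and a generalized flag manifold.

\smallskip
\emph{The flag manifold.} Write $F=G/L$ with $G$ compact and connected and $L$ connected of maximal rank. By Borel \cite{Bor}, $H^*(F;\Q)$ is the quotient of $H^*(BL;\Q)$ by the ideal generated by $H^{>0}(BG;\Q)$, and the cohomology rings of $BL$ and $BG$ are polynomial on the same number of even generators. The quotient is finite-dimensional, so the generators for $BG$ form a regular sequence in $S=H^*(BL;\Q)$. Moreover, $F$ is K\"ahler and all of $H^{2p}(F)$ has type $(p,p)$ \cite{BH}. So Theorem \ref{thm criterion} applies with all $V_k=\emptyset$. Its proof yields $K$, $g$ and $h$ for $F$, with $\Sigma$ the set of all smooth simplices.

\smallskip
\emph{The torus.} The translation-invariant forms on $T$ are an $\R$-cbba $E_\C$ with zero differentials, isomorphic to $H^*(T;\C)$. Let $E_\Q\subseteq E_\C$ be the exterior algebra on real $1$-forms $\theta_l$ whose classes are a basis of $H^1(T;\Q)$. On the smooth simplices of $T$, write $\theta_l=a_l+db_l$ with $a_l$ a rational polynomial cocycle. Then $h_T(\theta_l)=a_l+d(t\,b_l)$ defines a map on $E_\Q$ which satisfies \eqref{eqn: ends} for the triple $(E_\Q,E_\C,\id)$ and the inclusion $g_T\colon E_\C\to A(T)$.

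\smallskip
\emph{The product.} Pull these maps back to $X$ and multiply them. The resulting maps $g_T\cdot g$ and $h_T\cdot h$ satisfy \eqref{eqn: ends} for the triple
\[
K'=(E_\Q\otimes K_\Q,\;E_\C\otimes K_\C,\;\id\otimes\kappa)~.
\]
As a bicomplex, $E_\C\otimes K_\C$ is a direct sum of shifted copies of $K_\C$. Hence it satisfies the $\del\delbar$-Lemma, and $\id\otimes\pi$ is a quasi-isomorphism from $K'$ to $(E_\Q\otimes H,E_\C\otimes H_\C,\id)$. By the K\"unneth formula, $g_T\cdot g$ is an isomorphism on de Rham cohomology. Since $X$ is K\"ahler, it is a pluripotential quasi-isomorphism. Lemma \ref{lem: chain} now connects $K'$ to $\mathcal A(X)$. \qed

\end{document}
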